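\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Bbox}{\,\Box\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}


\title[Unexpected automorphisms and walk counts]{Unexpected automorphisms in direct product graphs: a short proof by counting walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph pair $(\Gamma,\Sigma)$ is stable if $\Aut(\Gamma\times\Sigma)=\Aut(\Gamma)\times\Aut(\Sigma)$, and a graph $\Gamma$ is stable if $(\Gamma,K_2)$ is. A three-part theorem of Wang, Qin and Xia reduces the first notion to the second for certain pairs. We give a short proof, with several hypotheses removed, that uses no prime factorization theorem. It rests on a metric, defined by counting walks, that is additive over products. The third part of the theorem turns out to be false as printed. We prove it with the correction that its original proof requires, and we determine exactly the graphs $\Sigma$ for which the printed version holds.
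\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Graphs are finite and undirected throughout. Loops are allowed and multiple edges are not. The parts of a bipartition are nonempty, and a graph is non-bipartite if it has a closed walk of odd length. We write $\sim$ for adjacency and $N(x)$ for the neighborhood of a vertex $x$.

The \emph{direct product} $\Gamma\times\Sigma$ of two graphs has vertex set $V(\Gamma)\times V(\Sigma)$, with $(v,x)\sim(v',x')$ exactly when $v\sim v'$ and $x\sim x'$. Its automorphisms outside $\Aut(\Gamma)\times\Aut(\Sigma)$ are called \emph{unexpected}, and the pair $(\Gamma,\Sigma)$ is \emph{stable} if there are none. This notion is due to Qin, Xia, Zhou and Zhou~\cite{QXZZ}. The case $\Sigma=K_2$ goes back to~\cite{MSZ}, and in that case one says simply that $\Gamma$ is \emph{stable}.

A graph is \emph{twin-free} if distinct vertices have distinct neighborhoods, and two graphs are \emph{coprime} if they have no common direct factor of order greater than $1$. The study of stability centers on the following pairs.

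\begin{definition}[\cite{WQX}]
A pair of coprime connected twin-free graphs is \emph{nontrivial} if one of the graphs is bipartite and the other is not.
\end{definition}

Qin, Xia and Zhou~\cite[Question~19]{QXZ} asked when the stability of such a pair is decided by its non-bipartite member. Wang, Qin and Xia proposed an answer.

\begin{conjecture}[{\cite[Conjecture~1.3]{WQX}}]\label{conj}
For a nontrivial pair $(\Gamma,\Sigma)$ of loopless graphs with $\Sigma$ bipartite, the stability of $(\Gamma,\Sigma)$ is equivalent to that of $\Gamma$.
\end{conjecture}

Their main theorem supports this conjecture under conditions on the Cartesian skeletons $S(\Gamma)$ and $S(\Sigma)$ (see Definition~\ref{def:skeleton}). Recall that the \emph{Cartesian product} $\Gamma\Bbox\Sigma$ has vertex set $V(\Gamma)\times V(\Sigma)$, two vertices being adjacent when they are equal in one coordinate and adjacent in the other. Two graphs are \emph{Cartesian-coprime} if they have no common Cartesian factor of order greater than $1$. A graph of order greater than $1$ is \emph{Cartesian-prime} if it is not a Cartesian product of two smaller graphs. Our purpose is to give a short proof of their theorem in the following form.

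\begin{theorem}\label{thm:main}
Let $(\Gamma,\Sigma)$ be a nontrivial pair in which $\Sigma$ has bipartition $\{U,W\}$.
\begin{enumerate}[\rm(a)]
\item The stability of $(\Gamma,\Sigma)$ implies that of $\Gamma$.
\item The converse holds if $S(\Gamma)$ is Cartesian-coprime to some connected component of $S(\Sigma)$.
\item The converse also holds if some connected component of $S(\Sigma)$ is Cartesian-prime and some automorphism $\delta$ of $\Sigma$ has a fixed vertex in $U$ and none in $W$.
\end{enumerate}
\end{theorem}

Part~(a) is~\cite[Theorem~1.4(a)]{WQX}. Part~(b) strengthens~\cite[Theorem~1.4(b)]{WQX}, which assumes coprimality to both components and an automorphism of $\Sigma$ interchanging $U$ and $W$. In~\cite[Theorem~1.4(c)]{WQX} the hypotheses are the following:
\begin{enumerate}[(i)]
\item each of $U$ and $W$ has at least three vertices, two of which have no common neighbor;
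\item both components of $S(\Sigma)$ are Cartesian-prime;
\item some automorphism $\delta$ \emph{of $S(\Sigma)$} has a fixed vertex in $U$ and none in $W$.
\end{enumerate}
Our part~(c) drops~(i) and weakens~(ii), but it asks that $\delta\in\Aut(\Sigma)$. A correction is unavoidable, because \emph{the statement with hypotheses {\rm(i)--(iii)} is false}. Subsection~\ref{sec:gap} gives a counterexample, and a loopless variant that also refutes Conjecture~\ref{conj}. The condition $\delta\in\Aut(\Sigma)$ is used tacitly in the original proof, and it holds in the application made in~\cite{WQX}.

We deduce all three parts from one criterion. By a \emph{bigraph} we mean a connected twin-free bipartite graph $A$ whose parts $V_0(A)$ and $V_1(A)$ are given in order. The \emph{fibre product} $A\star B$ is the subgraph of $A\times B$ induced on the two parts $V_i(A)\times V_i(B)$ for $i\in\{0,1\}$. We call $A$ and $B$ \emph{fibre factors} of $A\star B$, and consider them up to isomorphisms that respect the order of the parts. The unit $K_2$ of this product is called \emph{trivial}. A nontrivial bigraph is \emph{fibre-prime} if it is not a fibre product of two nontrivial bigraphs.

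\begin{theorem}\label{thm:criterion}
Let $\Gamma$ be a connected non-bipartite twin-free graph, and let $\Sigma$ be a bigraph. Then $(\Gamma,\Sigma)$ is stable if and only if $\Gamma$ is stable and the bigraphs $\Gamma\times K_2$ and $\Sigma$ have no nontrivial common fibre factor.
\end{theorem}

Hypothesis~(ii) forces $\Sigma$ to be fibre-prime (see Subsection~\ref{sec:c}). The next theorem therefore proves the printed version of~(c) for every $\Sigma$ for which it is true. It is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:sharp}
For a fibre-prime bigraph $\Sigma$, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item every nontrivial pair $(\Gamma,\Sigma)$ with $\Gamma$ stable is stable;
\item some nonidentity automorphism of $\Sigma$ stabilizes each part.
\end{enumerate}
\end{theorem}

Let us compare our method with earlier ones. The proof in~\cite{WQX} passes to skeletons, applies the Sabidussi--Vizing factorization theorem and the description of the automorphisms of a Cartesian product, and then analyzes how prime factors can move on each side of the bipartition. Morris~\cite[Proposition~5.6]{Morris} had used skeletons to prove a version of~(b) for coprime orders. Wang and Gao~\cite[Theorem~1.3]{WG} use them, together with lemmas of Gan, Liu and Xia~\cite{GLX}, to obtain Conjecture~\ref{conj} when no prime direct factor of $\Gamma$ has a loop. The closest work is that of Wang~\cite{Wang}, whose notation for fibre products we adopt. It establishes unique fibre-prime factorization and describes the isomorphisms between fibre products, by encoding bigraphs as relations on their edge sets and invoking McKenzie's strict refinement theorem~\cite{McKenzie}. Theorem~\ref{thm:criterion} could also be derived from those results.

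Our proof needs neither a factorization theorem nor a refinement theorem. The key observation is that Hilbert's projective metric (see~\cite{Birkhoff}), applied to walk counts, is additive over fibre products. We can then apply directly to $\Gamma\times\Sigma$ an idea that is classical for Cartesian products, namely that layers are convex and convex sets are boxes (see~\cite[Chapter~6]{HIK}). Skeletons appear only because the hypotheses of Theorem~\ref{thm:main} mention them.

Section~\ref{sec:prelim} collects elementary facts. The metric is introduced in Section~\ref{sec:metric} and applied to layers in Section~\ref{sec:layers}. Theorems~\ref{thm:main} and~\ref{thm:criterion} are proved in Section~\ref{sec:proof}. Section~\ref{sec:prime} contains the proof of Theorem~\ref{thm:sharp} and the counterexample.

\section{Preliminaries}\label{sec:prelim}

The fibre product makes sense for any graphs $A$ and $B$ with ordered bipartitions. We write $A\simeq B$ if some isomorphism from $A$ to $B$ respects the order of the parts, and $A^\op$ for $A$ with the order reversed. As usual $\Aut(A)$ is the full automorphism group of the graph, and $\Aut^+(A)$ denotes the subgroup stabilizing each part.

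A walk in $A\star B$ is a pair of walks of equal length in the factors, and
\begin{equation}\label{eq:N}
N((a,b))=N(a)\times N(b).
\end{equation}
For a graph $\Gamma$, let $\wh\Gamma=\Gamma\times K_2$, with parts $V(\Gamma)\times\{0\}$ and $V(\Gamma)\times\{1\}$. It is a bigraph exactly when $\Gamma$ is connected, non-bipartite and twin-free. The involution $\kappa\colon(v,i)\mapsto(v,1-i)$ shows that $\wh\Gamma\simeq\wh\Gamma^\op$. For a bigraph $\Sigma$, the map $((v,i),x)\mapsto(v,x)$ gives an identification
\begin{equation}\label{eq:ident}
\wh\Gamma\star\Sigma=\Gamma\times\Sigma.
\end{equation}
Each $\alpha\in\Aut^+(\wh\Gamma)$ has the form $(v,i)\mapsto(v^{\alpha_i},i)$ for permutations $\alpha_0$ and $\alpha_1$ of $V(\Gamma)$. The facts below are known; see~\cite[Section~2]{Wang} for (a) and~(b), and~\cite{LMS} for~(c).

\begin{lemma}\label{lem:basic}
Let $A$ and $B$ have ordered bipartitions, and let $\Gamma$ be connected and non-bipartite.
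\begin{enumerate}[\rm(a)]
\item $A\star B$ is a bigraph if and only if $A$ and $B$ are.
\item Each part of a nontrivial bigraph has at least two vertices.
\item $\Gamma$ is stable if and only if every $\alpha\in\Aut^+(\wh\Gamma)$ satisfies $\alpha_0=\alpha_1$, that is, commutes with $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a connected bipartite graph, any two vertices of one part are joined by walks of every large even length. Hence $A\star B$ is connected if $A$ and $B$ are, and the converse follows by projection. Neighborhoods are then nonempty, so~\eqref{eq:N} gives~(a). Statement~(b) holds because the only twin-free star is $K_2$. Finally, $\wh\Gamma$ is connected, so $\Aut(\wh\Gamma)=\Aut^+(\wh\Gamma)\langle\kappa\rangle$, which gives~(c).
\end{proof}

\begin{definition}[\cite{HI}]\label{def:skeleton}
Let $u$ and $v$ be distinct vertices of a graph $\Gamma$ with a common neighbor. A vertex $w$ is a \emph{witness} for $\{u,v\}$ if one of the following holds:
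\begin{itemize}
\item[(W1)] $N(u)\cap N(v)$ is a proper subset of both $N(u)\cap N(w)$ and $N(v)\cap N(w)$;
\item[(W2)] $N(u)\subsetneq N(w)\subsetneq N(v)$ or $N(v)\subsetneq N(w)\subsetneq N(u)$.
\end{itemize}
The \emph{Cartesian skeleton} $S(\Gamma)$ is the graph on $V(\Gamma)$ in which distinct vertices are adjacent when they have a common neighbor and no witness.
\end{definition}

The pairs with a witness are exactly the dispensable pairs of~\cite[Definition~2.2]{WQX}, because $N(u)\subsetneq N(w)\subsetneq N(v)$ implies $N(u)\cap N(v)\subsetneq N(v)\cap N(w)$. Every witness satisfies
\begin{equation}\label{eq:witness}
\varnothing\neq N(u)\cap N(v)\subseteq N(w),
\end{equation}
so in a bigraph it lies in the same part as $u$ and $v$.

For a bigraph $A$, let $S_i(A)$ be the subgraph of $S(A)$ induced on $V_i(A)$. Then $S_0(A)$ and $S_1(A)$ are the connected components of $S(A)$ by~\cite[Proposition~8.13]{HIK}. This is the only result we quote without proof, and it serves only to identify the components named in Theorem~\ref{thm:main}. From the definition, $S_i(\wh\Gamma)\cong S(\Gamma)$. The next lemma is the product formula of Hammack and Imrich~\cite{HI}, and we include its verification.

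\begin{lemma}\label{lem:skeleton}
For bigraphs $A$ and $B$ and $i\in\{0,1\}$, we have $S_i(A\star B)=S_i(A)\Bbox S_i(B)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:N}, we need only consider distinct $u=(a,b)$ and $v=(a',b')$ with a common neighbor.

Suppose $b=b'$. A witness $c$ for $\{a,a'\}$ gives the witness $(c,b)$ for $\{u,v\}$. Conversely, let $(c,b'')$ be a witness for $\{u,v\}$. Then $N(b)\subseteq N(b'')$ by~\eqref{eq:witness}, with equality in case~(W2). So all the sets compared in the relevant condition have second factor $N(b)$, and $c$ is a witness for $\{a,a'\}$. The case $a=a'$ is symmetric.

Suppose $a\neq a'$ and $b\neq b'$; we must find a witness. If $N(a)\not\subseteq N(a')$ and $N(b')\not\subseteq N(b)$, then $(a,b')$ satisfies~(W1). If $N(a')\not\subseteq N(a)$ and $N(b)\not\subseteq N(b')$, then $(a',b)$ does. Otherwise, by twin-freeness, either $N(a)\subsetneq N(a')$ and $N(b)\subsetneq N(b')$, or both reverse strict inclusions hold. Then $(a,b')$ satisfies~(W2).
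\end{proof}

\section{A metric from walk counts}\label{sec:metric}

For a bigraph $A$, let $m_A(x,t)$ be the number of walks of length $k$ from $x$ to $t$. Here $k$ is a positive even integer, so large that $m_A(x,t)>0$ whenever $x$ and $t$ lie in the same part. Each argument below involves finitely many bigraphs, and we use one value of $k$ for all of them.

\begin{definition}
For $x,y\in V_i(A)$, let
\[
d_A(x,y)=\max_{t\in V_i(A)}\log\frac{m_A(x,t)}{m_A(y,t)}-\min_{t\in V_i(A)}\log\frac{m_A(x,t)}{m_A(y,t)}.
\]
\end{definition}

Every graph isomorphism between bigraphs preserves $d$, whether or not it respects the order of the parts.

\begin{lemma}\label{lem:metric}
Let $A$ and $B$ be bigraphs. Then $d_A$ is a metric on each part of $A$, and on each part of $A\star B$,
\begin{equation}\label{eq:add}
d_{A\star B}\big((a,b),(a',b')\big)=d_A(a,a')+d_B(b,b').
\end{equation}
\end{lemma}

\begin{proof}
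As $f\mapsto\max f-\min f$ is a seminorm, $d_A$ is a pseudometric. Suppose $d_A(x,y)=0$. Then $M^k(\mathbf1_x-c\mathbf1_y)=0$ for some $c>0$, where $M$ is the adjacency matrix of $A$ and $\mathbf1_x,\mathbf1_y$ are standard basis vectors. Since $M$ is real and symmetric, $\ker M^k=\ker M$. Thus $M\mathbf1_x=cM\mathbf1_y$, so $N(x)=N(y)$ and $x=y$.

Next, $m_{A\star B}((a,b),(s,t))=m_A(a,s)\,m_B(b,t)$. So the function of $(s,t)$ that defines the left side of~\eqref{eq:add} is
\[
\log\frac{m_A(a,s)}{m_A(a',s)}+\log\frac{m_B(b,t)}{m_B(b',t)}.
\]
As $s$ and $t$ vary independently, the maxima add, and so do the minima.
\end{proof}

\section{Layers in fibre products}\label{sec:layers}

Let $A$ and $B$ be bigraphs and write $d=d_{A\star B}$. We identify a set of vertices of $A\star B$ with the subgraph it induces, with the inherited order of parts. For $x,y,z$ in one part, $z$ is \emph{between} $x$ and $y$ if $d(x,z)+d(z,y)=d(x,y)$. A set of vertices is \emph{convex} if it contains every vertex between two of its members. Automorphisms of $A\star B$ map convex sets to convex sets.

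The \emph{layers} through an edge $e=\{(a_0,b_0),(a_1,b_1)\}$, where $(a_i,b_i)\in V_i(A\star B)$, are
\[
A_e=\bigcup_{i=0}^1V_i(A)\times\{b_i\}\quad\text{and}\quad B_e=\bigcup_{i=0}^1\,\{a_i\}\times V_i(B).
\]
The projections give $A_e\simeq A$ and $B_e\simeq B$, and clearly $A_e\cap B_e=e$.

\begin{lemma}\label{lem:box}
Layers are convex, and every convex set $X$ containing an edge $e$ satisfies
\[
X\simeq(X\cap A_e)\star(X\cap B_e).
\]
\end{lemma}

\begin{proof}
For $x=(a,b)$, $y=(a',b)$ and $z=(a'',b'')$ in one part, Lemma~\ref{lem:metric} gives
\[
d(x,z)+d(z,y)\geq d(x,y)+2d_B(b,b'').
\]
So $b''=b$ if $z$ is between $x$ and $y$. Hence $A_e$ is convex, and likewise $B_e$.

By~\eqref{eq:add}, $(a,b')$ is between $(a,b)$ and $(a',b')$ whenever these two lie in one part. Therefore $X\cap V_i(A\star B)=Y_i\times Z_i$ for some sets $Y_i\ni a_i$ and $Z_i\ni b_i$. Thus $X$ is the fibre product of the subgraphs of $A$ and $B$ induced on $Y_0\cup Y_1$ and $Z_0\cup Z_1$, and these are copies of $X\cap A_e$ and $X\cap B_e$.
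\end{proof}

Call $\tau\in\Aut(A\star B)$ \emph{componentwise} if there are $\alpha\in\Aut(A)$ and $\beta\in\Aut(B)$ with $(a,b)^\tau=(a^\alpha,b^\beta)$ for every vertex $(a,b)$.

\begin{proposition}\label{prop:key}
Let $\tau\in\Aut(A\star B)$, and for each edge $e$ put $P_e=(A_e)^\tau\cap B_{e^\tau}$.
\begin{enumerate}[\rm(a)]
\item $P_e$ is a fibre factor of $B$. It is also a fibre factor of $A$ if $\tau$ stabilizes the parts, and of $A^\op$ otherwise.
\item If $P_e$ is trivial, then $(A_e)^\tau=A_{e^\tau}$ and $(B_e)^\tau=B_{e^\tau}$.
\item If $P_e$ is trivial for every $e$, then $\tau$ is componentwise.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f=e^\tau$. Apply Lemma~\ref{lem:box} to the convex set $(A_e)^\tau$ and the edge $f$. Apply it also to $(B_f)^{\tau^{-1}}$ and $e$, and take images under $\tau$, which keeps the order of parts in all three terms or reverses it in all three. We obtain
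\[
(A_e)^\tau\simeq\big((A_e)^\tau\cap A_f\big)\star P_e\quad\text{and}\quad B_f\simeq P_e\star\big(B_f\cap(B_e)^\tau\big).
\]
This proves~(a). If $P_e$ is trivial, then counting vertices in these formulas gives $(A_e)^\tau\subseteq A_f$ and $B_f\subseteq(B_e)^\tau$. Both inclusions are between sets of equal size, so~(b) follows.

For~(c), two vertices have the same first coordinate if and only if they lie in one part and in a common layer $B_e$. By~(b), $\tau$ preserves this relation, and the same goes for second coordinates. Hence $(a,b)^\tau=(a^\alpha,b^\beta)$ for some maps $\alpha$ and $\beta$. The map $\alpha$ is the composite of the isomorphisms $A\to A_e\to A_f\to A$, so $\alpha\in\Aut(A)$. Similarly $\beta\in\Aut(B)$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:criterion}}\label{sec:proof}

We order the parts of $\Sigma$ so that $V_0(\Sigma)=U$ and $V_1(\Sigma)=W$, and we use the identification~\eqref{eq:ident}.

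\subsection{Proof of Theorem~\ref{thm:criterion} and Theorem~\ref{thm:main}\,(a)}

Suppose that $\Gamma$ is stable and that $\wh\Gamma$ and $\Sigma$ have no nontrivial common fibre factor. Since $\wh\Gamma\simeq\wh\Gamma^\op$, Proposition~\ref{prop:key} shows that each $\tau\in\Aut(\wh\Gamma\star\Sigma)$ is componentwise, say $\tau=(\alpha,\beta)$. By stability, $\alpha=(\gamma,\varepsilon)\in\Aut(\Gamma)\times\Aut(K_2)$. So $\tau$ acts on $\Gamma\times\Sigma$ as $(\gamma,\beta)$, and the pair is stable.

If $\Gamma$ is unstable, then Lemma~\ref{lem:basic}\,(c) gives $\alpha\in\Aut^+(\wh\Gamma)$ with $\alpha_0\neq\alpha_1$. The automorphism $(\alpha,\id)$ of $\wh\Gamma\star\Sigma$ sends $(v,x)$ to $(v^{\alpha_i},x)$ for $x\in V_i(\Sigma)$, so it is unexpected. As in~\cite{WQX}, this proves Theorem~\ref{thm:main}\,(a).

Finally, let $\wh\Gamma\simeq A\star P$ and $\Sigma\simeq P\star B$ with $P$ nontrivial. Then
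\[
((a,p),(q,b))\mapsto((a,q),(p,b))
\]
is an automorphism of $\wh\Gamma\star\Sigma$. It is unexpected, because the $\Sigma$-coordinate $(p,b)$ of the image is not determined by $(q,b)$.\qed

\subsection{Proof of Theorem~\ref{thm:main}\,(b)}

Suppose that $\Gamma$ is stable and $(\Gamma,\Sigma)$ is not. By Theorem~\ref{thm:criterion}, $\wh\Gamma$ and $\Sigma$ have a nontrivial common fibre factor $P$. For both $i\in\{0,1\}$, Lemmas~\ref{lem:basic} and~\ref{lem:skeleton} show that $S_i(P)$ has order at least $2$ and is a Cartesian factor of both $S_i(\wh\Gamma)\cong S(\Gamma)$ and $S_i(\Sigma)$. This contradicts the hypothesis.\qed

\subsection{Proof of Theorem~\ref{thm:main}\,(c)}\label{sec:c}

As some $S_i(\Sigma)$ is Cartesian-prime, Lemmas~\ref{lem:basic} and~\ref{lem:skeleton} show that $\Sigma$ is fibre-prime. Suppose that $\Gamma$ is stable and $(\Gamma,\Sigma)$ is not. Then Theorem~\ref{thm:criterion} gives $\wh\Gamma\simeq A\star\Sigma$ for some $A$. Since $\delta$ fixes a vertex, it stabilizes the parts of $\Sigma$. So $(\id,\delta)$ yields $\alpha\in\Aut^+(\wh\Gamma)$ with a fixed vertex in $V_0(\wh\Gamma)$ and none in $V_1(\wh\Gamma)$. Then $\alpha_0\neq\alpha_1$, contrary to Lemma~\ref{lem:basic}\,(c).\qed

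\section{Stability of graph pairs involving a fibre-prime graph}\label{sec:prime}

The proof of Theorem~\ref{thm:main} is now complete. This section settles what remains true of~\cite[Theorem~1.4(c)]{WQX} when it is read literally. We need one supplement to Proposition~\ref{prop:key}.

\begin{lemma}\label{lem:prime}
Let $A$ and $B$ be bigraphs with $B$ fibre-prime. If $\tau\in\Aut(A\star B)$ is not componentwise, then $B_{e^\tau}\subseteq(A_e)^\tau$ for every edge $e$.
\end{lemma}

\begin{proof}
Suppose that the inclusion fails for some $e$. Then $P_e$ is a fibre factor of $B$ of smaller order, so it is trivial. For any edge $h$, the set $g=A_e\cap B_h$ is an edge with $A_g=A_e$ and $B_g=B_h$. By Proposition~\ref{prop:key}\,(b), $(A_g)^\tau$ is an $A$-layer, necessarily $A_{g^\tau}$, and so $P_g$ is trivial. In turn $(B_h)^\tau=(B_g)^\tau$ is a $B$-layer, necessarily $B_{h^\tau}$, and so $P_h=(A_h\cap B_h)^\tau$ is trivial. By Proposition~\ref{prop:key}\,(c), $\tau$ is componentwise, a contradiction.
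\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

(b)\,$\Rightarrow$\,(a). Let $\id\neq\delta\in\Aut^+(\Sigma)$, and suppose that $(\Gamma,\Sigma)$ is nontrivial and unstable with $\Gamma$ stable. By Theorem~\ref{thm:criterion} we may identify $\wh\Gamma$ with $A\star B$, where $B=\Sigma$. By Lemma~\ref{lem:basic}\,(c), $\rho=(\id,\delta)$ commutes with $\kappa$.

Assume that $\kappa$ is not componentwise. Then Lemma~\ref{lem:prime} gives edges $e$ and $f$ with $(B_f)^\kappa\subseteq A_e$. Choose $x\in B_f$ with $x^\rho\neq x$, and note that $x^\rho\in B_f$. The vertices $x^\kappa$ and $x^{\rho\kappa}=x^{\kappa\rho}$ are distinct and lie in one part of $A_e$, so their first coordinates differ. This is impossible, as $\rho$ preserves first coordinates.

Hence $\kappa=(\alpha,\beta)$, where $\alpha$ and $\beta$ are involutions interchanging the parts of $A$ and of $\Sigma$. Define a graph $\Delta$ on $V_0(\Sigma)$ by joining $x$ and $y$ when $x\sim y^\beta$, and define $\Gamma'$ on $V_0(A)$ from $\alpha$ in the same way. The map $(x,i)\mapsto x^{\beta^i}$ gives $\Delta\times K_2\cong\Sigma$. Also $\Gamma\cong\Gamma'\times\Delta$, since $v\sim v'$ in $\Gamma$ exactly when $(v,0)\sim(v',0)^\kappa$. As $\Delta$ has order at least $2$, this contradicts coprimality.

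(a)\,$\Rightarrow$\,(b). Suppose that $\Aut^+(\Sigma)=1$, and let $U=V_0(\Sigma)$ and $W=V_1(\Sigma)$. We extend a construction that Wang and Gao~\cite[Section~5]{WG} give for symmetric relations. Define $\Gamma$ on $U\times W$ by
\begin{equation}\label{eq:twist}
(u,w)\sim(u',w')\iff u\sim w'\text{ and }w\sim u'.
\end{equation}
Put $A=\Sigma$ and $B=\Sigma^\op$. The maps $((u,w),0)\mapsto(u,w)$ and $((u,w),1)\mapsto(w,u)$ identify $\wh\Gamma$ with $A\star B$, and $\kappa$ with $(x,y)\mapsto(y,x)$. So $\Gamma$ is connected, non-bipartite and twin-free, and $(\Gamma,\Sigma)$ is unstable by Theorem~\ref{thm:criterion}. It remains to show that $\Gamma$ is stable and coprime to $\Sigma$.

The only componentwise element of $\Aut^+(A\star B)$ is the identity. As $A$ and $B$ have equal order, Lemma~\ref{lem:prime} shows that every other element maps the set of $A$-layers onto the set of $B$-layers. If $\tau$ and $\tau'$ are two such elements, then $\tau'\tau^{-1}$ maps $A$-layers to $A$-layers, so $\tau'=\tau$. Thus $\Aut(\wh\Gamma)$ has order at most $4$ and is abelian, and $\Gamma$ is stable by Lemma~\ref{lem:basic}\,(c).

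Suppose that $\Gamma=\Gamma'\times\Delta$ and $\Sigma\cong\Delta\times\Sigma'$ with $\Delta$ of order greater than $1$. Then $\Delta$ is non-bipartite, so $\Sigma'$ is bipartite and $\wh\Delta$ is a nontrivial fibre factor of $\Sigma$. Hence
\begin{equation}\label{eq:cover}
\Sigma\simeq\wh\Delta.
\end{equation}
By~\eqref{eq:twist}, each edge of $\Sigma$ gives a loop of $\Gamma$. Take a looped vertex $v=(v',v'')$ of $\Gamma'\times\Delta$ and let $e=\{(v,0),(v,1)\}$. The set $L=\{v'\}\times V(\Delta)\times\{0,1\}$ is the $\wh\Delta$-layer through $e$ in $\wh{\Gamma'}\star\wh\Delta=\wh\Gamma$. So $L$ is convex, and it is fibre-prime by~\eqref{eq:cover}. Lemma~\ref{lem:box} now shows that $L$ lies in $A_e$ or in $B_e$. But $\kappa$ stabilizes $L$ and interchanges $A_e$ and $B_e$. Therefore $L\subseteq A_e\cap B_e=e$, a contradiction.\qed

\subsection{A counterexample to the printed form of~\cite[Theorem~1.4(c)]{WQX}}\label{sec:gap}

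In~\cite[Subsection~5.3]{WQX}, an unexpected automorphism $\tau$ is multiplied by $(\id,\delta)$ with $\delta\in\Aut(S(\Sigma))$, and the product is taken to be an automorphism of $\Gamma\times\Sigma$. That step is valid only when $\delta\in\Aut(\Sigma)$.

Let $\Sigma$ be the tree formed by the path $w_1u_1w_2u_2w_3u_3w_4$ and one more edge $u_0w_2$, with $U=\{u_0,u_1,u_2,u_3\}$ and $W=\{w_1,w_2,w_3,w_4\}$. It is twin-free. The three branches at $w_2$ have lengths $1$, $2$ and $4$, so $\Aut(\Sigma)=1$.

A witness for a pair is distinct from both members and shares at least two neighbors with one of them, so there are no witnesses in a tree. Hence $S_0(\Sigma)$ is the triangle $u_0u_1u_2$ with the pendant edge $u_2u_3$, and $S_1(\Sigma)$ is the path $w_1w_2w_3w_4$. We check hypotheses (i)--(iii) of the Introduction.
\begin{enumerate}[(i)]
\item Both parts have four vertices, and neither $u_0,u_3$ nor $w_1,w_4$ have a common neighbor.
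\item Both components are Cartesian-prime, as is every connected simple graph of order $4$ other than $C_4$.
\item Fixing $U$ pointwise and reversing the path on $W$ gives an automorphism of $S(\Sigma)$ with no fixed vertex in $W$.
\end{enumerate}
Nevertheless, by Subsection~\ref{sec:sharp}, the graph $\Gamma$ of order $16$ defined by~\eqref{eq:twist} is stable, while $(\Gamma,\Sigma)$ is nontrivial and unstable.

Loops are permitted in~\cite[Theorem~1.4]{WQX}, but they can also be avoided. The number of edges is multiplicative over fibre products, and $\wh\Gamma$ and $\wh{K_3}=C_6$ have $49$ and $6$ edges. So Theorem~\ref{thm:criterion} gives
\[
\Aut(\Gamma\times K_3\times K_2)=\Aut(\Gamma)\times\Aut(C_6)=\Aut(\Gamma)\times\Aut(K_3)\times\Aut(K_2),
\]
and the loopless graph $\Gamma\times K_3$ is stable. Its double cover $\wh\Gamma\star\wh{K_3}$ is a bigraph with fibre factor $\Sigma$, so $(\Gamma\times K_3,\Sigma)$ is unstable. This pair is coprime, since a common direct factor would give~\eqref{eq:cover}, whereas $\Aut(\Sigma)=1$. Thus Conjecture~\ref{conj} fails as well. There is no conflict with~\cite[Theorem~1.3]{WG}, because the direct factor $\Gamma$ has loops.

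\begin{remark}
The applications to cycles in~\cite{WQX} are unaffected, and they follow quickly from the results above. A nontrivial bigraph has a vertex of degree at least $2$ in each part. Hence a fibre product of two such graphs has a vertex of degree at least $4$, and $C_n$ is fibre-prime for even $n\geq6$. For these $n$, Theorems~\ref{thm:main}\,(a) and~\ref{thm:sharp} show that a nontrivial pair $(\Gamma,C_n)$ is stable if and only if $\Gamma$ is. For odd $n\geq3$, the graph $C_n$ is stable and $\wh{C_n}=C_{2n}$ is fibre-prime. By Theorem~\ref{thm:criterion}, a bigraph $\Sigma$ with $(C_n,\Sigma)$ unstable then has the form $\wh{C_n}\star B=C_n\times B$, and so is not coprime to $C_n$.
\end{remark}

\end{document}
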